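\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\U}{\mathcal U}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[SIS systems with unequal diffusion rates]{Global stability and its failure
for diffusive SIS epidemic systems with unequal diffusion rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The SIS reaction-diffusion system with frequency-dependent incidence is analyzed in a
heterogeneous habitat. For time-periodic transmission and recovery rates, the endemic
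state is known to be unique and globally attractive if the ratio $d$ of the two
diffusion coefficients equals one. It is shown that uniqueness can fail for every
$d\neq 1$, in every smooth bounded domain and for every period. The logarithm of the
smallest rate bound allowing this failure is of exact order $1/|d-1|$ as $d\to1$.
Time-independent rates behave differently: the global stability conjecture of Allen,
Bolker, Lou, and Nevai is proved for all $d$ in a neighborhood of one which does not
depend on the rates. The proofs treat the total population as an independent variable,
as Daus, J\"ungel, and Tang did with the total concentration of Maxwell--Stefan
mixtures. In the counterexamples, the period map is close to the logistic map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question about an epidemic model is whether the eventual distribution of a
persistent disease is determined by the environment alone or also by the initial
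outbreak. For a well-mixed population without immunity, the outbreak plays no role,
even under seasonal forcing. The same is true in a heterogeneous habitat if susceptible
and infected individuals move at the same rate. In this paper, we determine all
diffusion rates for which this statement holds in every periodic environment, and we
show that the answer changes if the environment is constant in time.

\subsection{Model equations}

The densities $S(x,t)$ and $I(x,t)$ of susceptible and infected individuals solve
\begin{equation}\label{1.eq}
  \pa_tS=d_S\Delta S-\beta\frac{SI}{S+I}+\gamma I,\qquad
  \pa_tI=d_I\Delta I+\beta\frac{SI}{S+I}-\gamma I
\end{equation}
in a bounded domain $\Omega\subset\R^n$, together with
\begin{equation}\label{1.bic}
  \na S\cdot\nu=\na I\cdot\nu=0\ \mbox{ on }\pa\Omega,\qquad
  S(0)=S^0,\ I(0)=I^0\ \mbox{ in }\Omega.
\end{equation}
Here, $\beta(x,t)$ is the transmission rate and $\gamma(x,t)$ the recovery rate. The
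model is due to Allen, Bolker, Lou, and Nevai \cite{ABLN08} for time-independent rates
and to Peng and Zhao \cite{PeZh12} for rates of period $T>0$. The function $SI/(S+I)$,
extended by zero to the origin, is Lipschitz continuous on $[0,\infty)^2$. Hence,
nonnegative continuous data give a unique global nonnegative solution.

The spatial mean $\overline N$ of the total population $N=S+I$ is conserved. Rescaling
time and using the homogeneity of \eqref{1.eq}, we may normalize
$$
  d_S=1,\qquad d_I=d=1+\delta,\qquad \overline N=1.
$$
An {\em endemic state} is a positive $T$-periodic solution $(S^*,I^*)$ with
$\overline{N^*}=1$. It is an {\em endemic equilibrium} if it does not depend on time.
The basic reproduction number satisfies $R_0>1$ exactly when the period map of
$\pa_t\phi=d\Delta\phi+(\beta-\gamma)\phi$, with Neumann conditions, has spectral radius
larger than one. In this case, an endemic state exists \cite{PeZh12}, and for
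time-independent rates there is exactly one endemic equilibrium \cite{ABLN08}.
Conversely, the existence of an endemic state implies $R_0>1$, since $I^*$ is a
positive periodic strict subsolution of the linear equation.

The problem considered here is the following. {\em For which $d$ does $R_0>1$ imply that
the endemic state is unique and attracts all solutions with $I^0\not\equiv0$?}

\subsection{State of the art}

For time-independent rates, the stability of the endemic equilibrium was posed as an
open problem in \cite{ABLN08}, where global attractivity was conjectured. Peng and Liu
\cite{PeLi09} confirmed the conjecture if $d=1$ or if $\beta/\gamma$ is constant. Bai,
Du, Li, and Zhou \cite{BDLZ25} gave a local stability criterion and applied it when one
diffusion coefficient is small or large. Very recently, Li, Song, Zhang, and Zhou
\cite{LSZZ26} constructed nonstationary periodic solutions on an interval, so the
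conjecture is false without some restriction. Heterogeneity produces oscillations in
predator-prey systems as well \cite{LoXi26}. To our knowledge, no value $d\neq1$ was
known for which the conjecture holds for all $\beta$ and $\gamma$. Abstract perturbation
theorems like that of \cite{SmWa99} do not provide such a value, since the admissible
perturbation depends on the unperturbed system and hence on the rates.

For periodic rates, Peng and Zhao \cite{PeZh12} proved persistence and the existence of
an endemic state if $R_0>1$. They obtained uniqueness and global attractivity only in
special cases, which include $d=1$. The time translates of the solutions in
\cite{LSZZ26} show that uniqueness fails for the particular parameters found there.
Theorem \ref{thm.aut} below implies that no example of that kind exists for $d$ close to
one. Subharmonic responses to seasonal forcing are classical in models with immunity
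\cite{ScSm83}, but they cannot occur in the well-mixed SIS model, which is a scalar
logistic equation.

\subsection{Key ideas}

The reaction in \eqref{1.eq} is governed by the fraction $I/N$, whereas diffusion and
conservation concern the densities. Daus, J\"ungel, and Tang \cite{DJT20} met this
mismatch in reacting Maxwell--Stefan mixtures. They resolved it by regarding the total
concentration as an independent variable and imposing its relation to the other
variables as a separate linear constraint. We adopt this idea and write \eqref{1.eq} as
\begin{align}
  \pa_tI&=d\Delta I+(\beta-\gamma)I-\beta I^2/N,\label{1.I}\\
  \pa_tN&=\Delta N+\delta\Delta I.\label{1.N}
\end{align}
For $\delta=0$, the second equation decouples, which is the basis of the known results
for $d=1$. The entropy method of \cite{DJT20} is not used. Instead, we estimate
\eqref{1.I} for a freely given $N$, and the linear constraint \eqref{1.N} for a freely
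given $I$.

Equation \eqref{1.I} is monotone in $N$ and homogeneous in the pair $(I,N)$. Therefore,
$\ln N\mapsto\ln I$ is nonexpansive in the supremum norm, whatever the rates are. This is
an instance of a well-known property of Thompson's metric \cite{Tho63}. Equation
\eqref{1.N} gives $N=1+\delta\T I$ for large times, where
$\T=(\pa_t-\Delta)^{-1}\Delta$. If $\T$ were bounded on $L^\infty$, the composition
would be a contraction for small $\delta$, in analogy to the $L^p$ theory for nearly
equal diffusivities \cite{CDF14}. However, $\T$ is a singular integral, and it loses a
logarithm of the size of the rates. This explains our first stability result.

The first difficulty is to remove the logarithm for time-independent rates. We compare
a solution with its own time translates. Then the nonexpansiveness passes to H\"older
seminorms in time, for which $\T$ is bounded \cite{Sin85}. Since these seminorms involve
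$\ln I$ and $\ln N$, we also need a Harnack inequality which is independent of the
rates. It is related to the doubling property of adjoint solutions to nondivergence
equations \cite{Esc00}, and we give a short direct proof.

The second difficulty is to show that the logarithm is really attained for periodic
rates. We store a number $u$ in the amplitude of a very small infected population and
produce from it a sequence of shrinking outbreaks which focus at one point. (Focusing
caused by unequal diffusion also underlies the blow-up examples in \cite{PiSc97}.) After
a number of outbreaks of order $1/|\delta|$, the total population at this point has
dropped to $1-u$. A short pulse of the term $\beta I^2/N$ then changes $1/u$ into
$1/u+1/(1-u)$, that is, $u$ into $u(1-u)$.

\subsection{Main results}

We impose the following hypotheses.
\begin{enumerate}[label=(A\arabic*)]
\item Domain: $\Omega\subset\R^n$, $n\ge1$, is bounded and connected with smooth
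boundary.
\item Rates: $\beta$ and $\gamma$ are positive and H\"older continuous on
$\overline\Omega\times\R$, $T$-periodic in time, and $R_0>1$.
\item Initial data: $S^0,I^0\in C(\overline\Omega)$ are nonnegative,
$I^0\not\equiv0$, and $\overline{S^0+I^0}=1$.
\end{enumerate}
We call $(S^*,I^*)$ {\em globally exponentially attractive} if there is $\lambda>0$
such that, for all data satisfying (A3) and some $C>0$ depending on the data,
$$
  \|S(t)-S^*(t)\|_{L^\infty(\Omega)}+\|I(t)-I^*(t)\|_{L^\infty(\Omega)}
  \le Ce^{-\lambda t},\quad t>0.
$$

\begin{theorem}[Periodic rates]\label{thm.per}
Let {\rm (A1)} hold and let $T>0$.

{\rm (i)} There is $c_0>0$, only depending on $\Omega$, with the following property. If
{\rm (A2)} holds, $\beta,\gamma\le K$ for some $K\ge2$, and
$$
  |d-1|\ln K\le c_0,
$$
then the endemic state is unique and globally exponentially attractive.

{\rm (ii)} Let $d_*\ge2$ and let $q\ge2$ be an integer. There is $C_0>0$, only depending
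on $\Omega$, $T$, $d_*$, and $q$, such that for every $d\in[1/d_*,d_*]$ with $d\neq1$,
there exist smooth rates satisfying {\rm (A2)} and
$$
  \beta,\gamma\le\exp(C_0/|d-1|)
$$
for which there are at least $q$ distinct endemic states. For other rates with the same
properties, there is a positive solution of period $qT$ which does not have period
$jT$ for any $1\le j<q$.
\end{theorem}

Thus, uniqueness and global attractivity hold for all periodic rates with $R_0>1$
{\em if and only if} $d_S=d_I$. Moreover, if $K_*(d)$ is the infimum of
$\max\{\sup\beta,\sup\gamma\}$ over all counterexamples, then
$$
  e^{c_0/|d-1|}\le K_*(d)\le e^{C_0/|d-1|}\quad\mbox{for all }d\neq1\mbox{ close to one}.
$$

\begin{theorem}[Time-independent rates]\label{thm.aut}
Let {\rm (A1)} hold. There is $\delta_0>0$, only depending on $\Omega$, such that for
$|d-1|\le\delta_0$ and all time-independent rates satisfying {\rm (A2)}, the endemic
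equilibrium is stable and globally exponentially attractive. One may take
$\delta_0=1/(64AL^{1/4})$, where $A$ and $L$ are the heat kernel constants in
\eqref{2.AL}. For convex domains, $\delta_0$ depends only on $n$.
\end{theorem}

\begin{remark}[Scope]\rm
The number $\delta_0$ is small, and we do not determine the largest range of $d$ in
Theorem \ref{thm.aut}. Some restriction is necessary by \cite{LSZZ26}. The constants
$c_0$ and $C_0$ do not match. In our counterexamples, both rates depend on space and
time, and they are not meant to be realistic.
\qed
\end{remark}

Section \ref{sec.pre} contains the separate estimates for \eqref{1.I} and \eqref{1.N}.
They are combined in Section \ref{sec.conv} to prove Theorem \ref{thm.per} (i) and
Theorem \ref{thm.aut}. The counterexamples are constructed in Section \ref{sec.non},
except for one computation, which is postponed to the appendix.

\subsection{Notation}

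\begin{itemize}[leftmargin=10mm]
\item $\|\cdot\|$ is the supremum norm on $\Omega$, $\overline f$ is the mean of $f$,
and $\osc f=\max f-\min f$.
\item $P_s=e^{s\Delta}$ is the Neumann heat semigroup and $p_s(x,y)$ its kernel. All
equations in $\Omega$ carry homogeneous Neumann conditions.
\item $B_r$ is the ball of radius $r$ around the origin, and $m^\pm=\max\{\pm m,0\}$.
\item The positive constants $C$ and $c$ may differ at each occurrence.
\end{itemize}

\section{Preliminary results}\label{sec.pre}

\subsection{The heat semigroup}

Set $v(x,s)=|\{y\in\Omega:|x-y|^2<s\}|$. For all $s>0$, $x,y\in\overline\Omega$, and
$j=0,1,2$, the Neumann heat kernel satisfies
$$
  p_s(x,y)\ge\frac{e^{-C|x-y|^2/s}}{Cv(x,s)},\qquad
  |s^j\pa_s^jp_s(x,y)|\le\frac{Ce^{-|x-y|^2/(Cs)}}{v(x,s)};
$$
see \cite{GySa11} and, for the time derivatives, \cite{Dav97}. Since
$v(x,4s)\le Cv(x,s)$, there are $A,L\ge1$ such that, pointwise in $\overline\Omega$,
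\begin{equation}\label{2.AL}
  |\Delta^jP_sf|\le As^{-j}P_{Ls}|f|,\quad s>0,\ j=1,2.
\end{equation}
For convex domains, all these constants depend only on $n$ \cite{LiYa86}. The spectral
gap gives in addition
\begin{equation}\label{2.gap}
  \|P_sf-\overline f\|\le Ce^{-cs}\|f\|,\qquad
  \|\Delta P_sf\|\le Cs^{-1}e^{-cs}\|f\|.
\end{equation}

\subsection{The infected population}

In this subsection, (A1)--(A3) are assumed. The constants of the first lemma depend on
the rates. They do not enter $c_0$ or $\delta_0$.

\begin{lemma}\label{lem.bd}
Every solution satisfies $c\le I\le N\le C$ for $t\ge1$ and some $c,C>0$.
\end{lemma}

\begin{proof}
Let $\beta,\gamma\le K$. From $I(t+\frac12)\le e^{K/2}P_{d/2}I(t)$ and
$\overline I\le1$, we see that $I$ is bounded for $t\ge\frac12$. Then
$S(t+\frac12)\le P_{1/2}S(t)+C$ bounds $S$ for $t\ge1$. Next,
$N(t+1)\ge e^{-K}(P_1S(t)+P_dI(t))\ge c$, since the kernels are positive and
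$\overline N=1$. Finally, let $(S^*,I^*)$ be an endemic state. Choose $\theta>0$ with
$\theta N^*\le N$ for $t\ge1$ and $\theta I^*(1)\le I(1)$. Then $\theta I^*$ is a
subsolution of \eqref{1.I}, and so $I\ge\theta I^*$ for $t\ge1$.
\end{proof}

\begin{lemma}[Nonexpansiveness]\label{lem.comp}
Let $(I,N)$ and $(\widetilde I,\widetilde N)$ solve \eqref{1.I} for $t\ge t_0$ with the
same rates, and let all four functions lie between two positive constants. Set
$v=\ln(I/\widetilde I)$, $w=\ln(N/\widetilde N)$, and
$\kappa_0=\inf\big(\beta\min\{I/N,\widetilde I/\widetilde N\}\big)>0$. Then
$$
  \|v(t)\|\le\sup_{s\ge t_0}\|w(s)\|+e^{-\kappa_0(t-t_0)}\|v(t_0)\|,\quad t\ge t_0.
$$
\end{lemma}

\begin{proof}
By the mean-value theorem, $\beta(I/N-\widetilde I/\widetilde N)=\kappa(v-w)$ for some
function $\kappa\ge\kappa_0$. Subtracting the equations for $\ln I$ and
$\ln\widetilde I$ yields
$$
  \pa_tv=d\Delta v+d\na\ln(I\widetilde I)\cdot\na v-\kappa(v-w).
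$$
The claimed bound is a supersolution, and its negative is a subsolution.
\end{proof}

\subsection{The total population}

Duhamel's formula for \eqref{1.N} reads as
\begin{equation}\label{2.duh}
  N(t)=P_{t-t_0}N(t_0)+\delta\,\T_{t_0}I(t),\qquad
  \T_{t_0}E(t):=\int_{t_0}^t\Delta P_{t-s}E(s)ds.
\end{equation}

\begin{lemma}[Logarithmic bound]\label{lem.log}
Let $\pa_tE=d\Delta E+f$ in $\Omega\times(t_0,t)$, where $|E|\le M$ and $|f|\le KM$ for
some $K\ge2$. Then the integral in \eqref{2.duh} converges absolutely and
$$
  \|\T_{t_0}E(t)\|\le C_1M\ln K,
$$
where $C_1$ depends only on $\Omega$ and a positive lower bound for $d$.
\end{lemma}

\begin{proof}
Let $t'=\max\{t_0,t-1/K\}$. By \eqref{2.gap}, the interval $(t_0,t')$ contributes at
most $CM\ln K$. For $s>t'$, we have
$$
  \Delta P_{t-s}E(s)=\Delta P_{t-s+d(s-t')}E(t')
  +\int_{t'}^s\Delta P_{t-s+d(s-\sigma)}f(\sigma)d\sigma.
$$
Since $t-s+d(s-\sigma)\ge\min\{1,d\}(t-\sigma)$, the interval $(t',t)$ contributes at
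most
$$
  CM+C\int_{t'}^t\int_\sigma^t\frac{KM}{t-\sigma}\,ds\,d\sigma\le CM. \qedhere
$$
\end{proof}

\section{Convergence to the endemic state}\label{sec.conv}

\subsection{Proof of Theorem \ref{thm.per} (i)}

Let $C_1\ge1$ be the constant of Lemma \ref{lem.log} for $d\ge\frac12$, and set
$c_0=1/(128C_1)$. The hypothesis then implies that $|\delta|\le\frac12$.

The reaction term is bounded by $KI\le KN$. We apply \eqref{2.duh} and Lemma
\ref{lem.log}, and let first $t\to\infty$ and then $t_0\to\infty$. This gives
$$
  \limsup_{t\to\infty}\|N(t)-1\|\le\frac1{128}\limsup_{t\to\infty}\|N(t)\|,
$$
and the right-hand side is finite by Lemma \ref{lem.bd}. Hence, $\frac12\le N\le2$ for
large times. The same holds for $N^*$, where $(S^*,I^*)$ is any endemic state.

Let $v=\ln(I/I^*)$ and $w=\ln(N/N^*)$. For large $t_0$, define the finite number
$$
  M=M(t_0)=\sup_{t\ge t_0}\max\{\|v(t)\|,\|w(t)\|\}.
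$$
For $t\ge t_0$, both $|I-I^*|$ and $|N-N^*|$ are bounded by $2M$, so the reaction terms
of the two solutions differ by at most $8KM$. Lemma \ref{lem.log} with $E=I-I^*$ and
\eqref{2.gap} show that
$$
  \|w(t)\|\le2\|N(t)-N^*(t)\|\le\big(Ce^{-c(t-t_0)}+16C_1c_0\big)M\le\frac M4
$$
for $t\ge t_0+\tau$, if $\tau$ is large. We increase $\tau$ so that
$e^{-\kappa_0\tau}\le\frac14$. Then Lemma \ref{lem.comp}, applied from time $t_0+\tau$,
gives $M(t_0+2\tau)\le M(t_0)/2$. Thus, the solution converges exponentially to
$(S^*,I^*)$. For large times, $\kappa_0\ge\frac12\min(\beta I^*/N^*)$, so the rate is
independent of the data. Any other endemic state converges to $(S^*,I^*)$ and therefore
equals it. \qed

\subsection{A Harnack inequality}

In the rest of this section, the rates do not depend on time and
$$
  A_*:=AL^{1/4},\qquad |\delta|\le\frac1{64A_*}.
$$
By an {\em entire solution}, we mean a classical solution for $t\in\R$ with
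$\overline N=1$ and $c\le I\le N\le C$ for some $c,C>0$. Given such a solution and
$x\in\overline\Omega$, we set
$$
  U(s,t)=P_sN(t)(x),\qquad V(s,t)=P_s(N+\delta I)(t)(x),\qquad s\ge0,\ t\in\R.
$$
The limit $t_0\to-\infty$ in \eqref{2.duh} gives
$U(s,t)=1+\delta\int_0^\infty\Delta P_{s+\sigma}I(t-\sigma)(x)d\sigma$. Together with
\eqref{1.N}, this shows for $s>0$ that
\begin{equation}\label{3.der}
  \pa_sU=\delta\int_0^\infty\Delta^2P_{s+\sigma}I(t-\sigma)d\sigma,\qquad
  \pa_tU=\pa_sV=\pa_sU+\delta\Delta P_sI(t),
\end{equation}
where the argument $x$ is omitted.

\begin{lemma}\label{lem.har}
If $0<s\le s'$ and $|t'-t|\le s'$, then $U(s',t')\le(es'/s)^{1/4}U(s,t)$.
\end{lemma}

\begin{proof}
It follows from \eqref{3.der}, \eqref{2.AL}, and $0\le I\le N$ that
\begin{equation}\label{3.grad}
  s(|\pa_sU|+|\pa_tU|)\le A|\delta|\bigg(U(Ls,t)
  +2\int_0^\infty\frac{s\,U(L(s+\sigma),t-\sigma)}{(s+\sigma)^2}d\sigma\bigg).
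\end{equation}
The right-hand side is bounded, and $U$ is bounded away from zero. Therefore,
$$
  \Gamma(k)=\sup_{s>0,\,t\in\R}\frac{s(|\pa_sU|+|\pa_tU|)}{U+k}
$$
is continuous for $k\in[0,\infty)$ and tends to zero as $k\to\infty$.

Suppose that $\Gamma(k)\le\frac14$. Integrating the derivative of $\ln(U+k)$ from
$(s,t)$ to $(s',t)$ and then to $(s',t')$, we obtain
\begin{equation}\label{3.hark}
  U(s',t')+k\le(es'/s)^{1/4}(U(s,t)+k)\quad\mbox{for }s\le s',\ |t'-t|\le s'.
\end{equation}
We insert this bound into \eqref{3.grad}. As $\int_1^\infty\rho^{-7/4}d\rho=\frac43$,
$$
  \Gamma(k)\le\frac{11}3e^{1/4}A_*|\delta|\le\frac5{64}.
$$
Consequently, $\Gamma$ never takes the value $\frac14$. By continuity,
$\Gamma(0)<\frac14$, and \eqref{3.hark} holds for $k=0$.
\end{proof}

\subsection{Entire solutions}

\begin{proposition}\label{prop.ent}
Every entire solution is independent of time.
\end{proposition}

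\begin{proof}
By parabolic regularity and the bounds on $N$, the number
$$
  H=\sup_{t\in\R,\,h>0}h^{-1/2}\|\ln N(t+h)-\ln N(t)\|
$$
is finite. The time translates of the solution are entire solutions with the same
rates. Thus, Lemma \ref{lem.comp} with $t_0\to-\infty$ gives
\begin{equation}\label{3.HI}
  \|\ln I(t+h)-\ln I(t)\|\le H\sqrt h.
\end{equation}
It is therefore sufficient to show that $H=0$.

{\em Step 1: Derivative estimate.} The logarithmic mean does not exceed the arithmetic
mean, so \eqref{3.HI} implies that
$$
  |I(t-\sigma)-I(t)|\le\tfrac12H\sqrt\sigma\,\big(N(t-\sigma)+N(t)\big).
$$
Because of $\int_0^\infty\Delta^2P_{s+\sigma}d\sigma=-\Delta P_s$, we can write
\eqref{3.der} as
$$
  \pa_tU=\pa_sV=\delta\int_0^\infty\Delta^2P_{s+\sigma}\big(I(t-\sigma)-I(t)\big)d\sigma.
$$
Using \eqref{2.AL} and Lemma \ref{lem.har} with $s'=L(s+\sigma)$, we arrive at
\begin{equation}\label{3.key}
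  |\pa_tU|=|\pa_sV|
  \le e^{1/4}A_*|\delta|H\,U(s,t)\int_0^\infty\frac{d\sigma}{s^{1/4}(s+\sigma)^{5/4}}
  \le\frac{6A_*|\delta|H}{\sqrt s}\,U(s,t).
\end{equation}

{\em Step 2: Contraction.} Fix $h>0$. Since $U(0,t)=N(x,t)$,
\begin{equation}\label{3.dec}
  \ln N(x,t)=\ln U(h,t)+\ln\frac{V(0,t)}{V(h,t)}
  +\ln\frac{V(h,t)}{U(h,t)}-\ln\frac{V(0,t)}{U(0,t)}.
\end{equation}
We estimate the change of each term when $t$ is replaced by $t+h$. By \eqref{3.key}, the
first term changes by at most $6A_*|\delta|H\sqrt h$. Since $U\le2V$, an integration of
\eqref{3.key} over $0<s<h$ bounds the modulus of the second term by
$24A_*|\delta|H\sqrt h$ at both times.

The last two terms have the form $\ln(1+\delta y)$, where
$y=P_sI/P_sN\in(0,1]$ and $s\in\{0,h\}$. By \eqref{3.HI}, the definition of $H$, and the
positivity of $P_s$, the function $\ln y$ changes by at most $2H\sqrt h$. The same then
holds for $y$, and $\ln(1+\delta y)$ changes by at most $4|\delta|H\sqrt h$.

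Adding these bounds and taking the supremum over $x$, $t$, and $h$, we find that
$$
  H\le(54A_*+8)|\delta|H\le\frac{62}{64}H.
$$
Hence, $H=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.aut}}

By Lemma \ref{lem.bd} and parabolic regularity, every orbit is relatively compact in
$C(\overline\Omega)^2$, and every point of its omega-limit set lies on an entire
solution. By Proposition \ref{prop.ent}, such a point is an equilibrium with $I>0$. The
strong maximum principle gives $S>0$, so it is the unique endemic equilibrium
$(S^*,I^*)$. This proves global attractivity.

The linearization at $(S^*,I^*)$, restricted to perturbations of zero total mass, is
sectorial with compact resolvent. By the principle of linearized stability
\cite[Theorem 5.1.1]{Hen81}, it remains to exclude eigenvalues with
$\operatorname{Re}\lambda\ge0$. Denoting the perturbations of $I$ and $N$ by $I^*v$ and
$\xi$, the eigenvalue problem is
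$$
  \lambda v=d\Delta v+2d\na\ln I^*\cdot\na v
  -\frac{\beta I^*}{N^*}\Big(v-\frac\xi{N^*}\Big),\qquad
  \lambda\xi=\Delta(\xi+\delta I^*v),\qquad\overline\xi=0.
$$
The maximum principle for $|v|^2$ gives $\|v\|\le\|\xi/N^*\|$. As $N^*+\delta I^*$ is
constant, we have $\max N^*\le2\min N^*$, and hence $\|I^*v\|\le2\|\xi\|$.

If $\lambda=0$, then $\xi=-\delta(I^*v-\overline{I^*v})$, so
$\|\xi\|\le4|\delta|\|\xi\|$. If $\lambda\neq0$, we set $h=1/|\lambda|$. Two
integrations by parts in the Laplace transform of $P_s$ yield
$$
  \lambda(\lambda-\Delta)^{-1}=\lambda\int_0^he^{-\lambda s}P_sds
  +e^{-\lambda h}\Big(P_h+\frac{\Delta P_h}\lambda\Big)
  +\frac1\lambda\int_h^\infty e^{-\lambda s}\Delta^2P_sds,
$$
first for $\operatorname{Re}\lambda>0$ and by continuity for
$\operatorname{Re}\lambda=0$. By \eqref{2.AL}, the norm of this operator is at most
$2+2A$. Since $\xi=\delta(\lambda(\lambda-\Delta)^{-1}-1)(I^*v)$, it follows that
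$\|\xi\|\le10A|\delta|\|\xi\|$. In both cases, $\xi=0$ and then $v=0$. \qed

\section{Nonuniqueness for periodic rates}\label{sec.non}

We fix $T>0$, $d_*\ge2$, $a\in(0,\frac12)$, and $\mu\in(1,4)$, and we set
$F(u)=\mu u(1-u)$. In this section, $d\in[1/d_*,d_*]$ and $d\neq1$. Constants, including
those in the symbol $O(\cdot)$, may depend on $\Omega$, $T$, $d_*$, $a$, and $\mu$, but
{\em not on $\delta$ or on the small parameter $\eps$}.

\subsection{Reduction to the logistic map}

\begin{proposition}\label{prop.log}
There are $C,c,\eps_0>0$ with the following property. For $0<\eps\le\eps_0$, there exist
a smooth function $b_0:\overline\Omega\to(0,\frac12]$ and rates
$$
  0\le\beta,\gamma\le\exp\big(C/(\eps|\delta|)\big)\quad\mbox{on }\overline\Omega\times[0,T],
$$
Lipschitz continuous except for finitely many jumps in time, such that every solution
with
\begin{equation}\label{4.in}
  \overline N=1,\qquad\|N(0)-1\|\le\eps,\qquad a\le\frac{I(0)}{b_0}\le1-a,\qquad
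  \osc\frac{I(0)}{b_0}\le\eps
\end{equation}
satisfies, with $u_0=\max(I(0)/b_0)$,
\begin{equation}\label{4.out}
  \|N(T)-1\|\le(1-c)\eps,\qquad
  \Big\|\frac{I(T)}{b_0}-F(u_0)\Big\|\le C\eps,\qquad
  \osc\frac{I(T)}{b_0}\le\frac\eps2.
\end{equation}
\end{proposition}

Let us accept the proposition for the moment and deduce the counterexamples.

\begin{proof}[Proof of Theorem \ref{thm.per} (ii)]
{\em Step 1: Choice of $\mu$.} It is well known \cite{May76} that $\frac12$ has minimal
period $q$ under $F$ for some $\mu<4$. Indeed, for $1+\sqrt5\le\mu\le4$, let $\ell$ be
the inverse of $F|_{[0,1/2]}$. It maps $(0,\frac12]$ into $(0,\frac12)$. The difference
$F^2(\frac12)-\ell^{q-2}(\frac12)$ is nonnegative at $\mu=1+\sqrt5$ and negative at
$\mu=4$, and any of its zeros has the required property.

Let $\mathcal J_i$, $0\le i<q$, be the closed interval centered at $F^i(\frac12)$ with
radius $\rho$ if $i=0$ and $5^i\rho^2$ otherwise. For small $\rho$, these intervals are
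disjoint and lie in $[a,1-a]$ for some $a>0$. Moreover, $F$ maps $\mathcal J_i$ into the
interior of $\mathcal J_{i+1}$, the indices being taken modulo $q$.

{\em Step 2: Trapping sets.} Let $\U_i\subset C(\overline\Omega)^2$ consist of the data
which satisfy \eqref{4.in} and for which $I(0)/b_0$ takes values in $\mathcal J_i$.
These sets are nonempty, disjoint, closed, bounded, and convex, and for $\eps<\frac12$
their elements are positive. By \eqref{4.out}, we can fix $\eps$, independently of
$\delta$, such that the time-$T$ map $\Pi$ sends $\U_i$ into $\U_{i+1}$, with a uniform
margin in all defining inequalities.

We approximate the rates in $L^1(0,T;C(\overline\Omega))$ by smooth positive
$T$-periodic functions, increasing their upper bound by at most one. By Gronwall's
inequality, the corresponding time-$T$ maps converge uniformly on bounded sets. Thus,
$\Pi(\U_i)\subset\U_{i+1}$ holds with a margin for suitable smooth positive rates.

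{\em Step 3: Periodic solutions.} The map $\Pi$ is continuous and compact. By
Schauder's theorem, $\Pi^q$ has a fixed point in $\U_0$. Its orbit visits all sets
$\U_i$, which gives the solution of period $qT$.

Now carry out the construction with $T/q$ in place of $T$. The rates are then
$T$-periodic, and the time-$T$ map has a fixed point in each $\U_i$. This gives $q$
endemic states. Because of the margin, we may even perturb the rates so that their
minimal period is $T$. In both constructions, $R_0>1$, since a positive periodic
solution exists.
\end{proof}

\subsection{Construction of the rates}

Let $b$ be a positive function with $\na b\cdot\nu=0$ on $\pa\Omega$, and let
$\chi(t)\ge0$. We define
\begin{equation}\label{4.rates}
  m=\frac{\pa_tb-d\Delta b}b,\qquad\beta=m^++\frac\chi b,\qquad\gamma=m^-+\frac\chi b.
\end{equation}
Then \eqref{1.I} is equivalent to the following equation for $u=I/b$:
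\begin{equation}\label{4.u}
  \pa_tu-\LL u=-(m^+b+\chi)\frac{u^2}N,\qquad\LL=d\Delta+2d\na\ln b\cdot\na.
\end{equation}
We assume that $0\in\Omega$ and proceed to choose $b$ and $\chi$.

The main part of $b$ is the sequence of outbreaks. For $(y,s)\in\R^n\times\R$, let
$$
  \Phi(y,s)=\exp\Big(-\frac1{1-64(|y-y_0|^2+(s+3/4)^2)}\Big)
$$
where the denominator is positive, and $\Phi=0$ elsewhere. Here, $y_0=0$ if $\delta>0$
and $y_0=(2\sqrt n,0,\ldots,0)$ if $\delta<0$. Given integers $j_0<j_1$, we set
$$
  t_*=4^{-j_0},\quad r=2^{-j_1},\quad
  \phi=\sum_{j=j_0}^{j_1-1}\phi_j,\quad\phi_j(x,t)=\Phi\big(2^jx,4^j(t-t_*)\big).
$$
The $j$th {\em stage} is the time interval $[t_*-4^{-j},t_*-4^{-j-1}]$. The function
$\phi_j$ is supported in its first part $[t_*-4^{-j},t_*-\frac124^{-j}]$. The stages
fill the interval $[0,t_1]$, where $t_1=t_*-r^2$, and we have $0\le\phi\le1$.

\begin{lemma}[Focusing]\label{lem.focus}
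For small $\eps$, one can choose $j_0$ and $j_1$ such that
\begin{equation}\label{4.r}
  t_*\le\eps,\qquad\frac c\eps\le\ln\frac1r\le\frac C{\eps|\delta|},
\end{equation}
and such that $G=\eps\delta\,\T_0\phi$ satisfies
$$
  G\ge-1-C\eps\ \mbox{ in }\Omega\times[0,T],\qquad
  |G+1|\le C\eps\ \mbox{ in }B_r\times[t_1,t_*].
$$
\end{lemma}

The proof is given in Appendix \ref{sec.app}. Note that, as $\eps\to0$, the number $r$
is smaller than any power of $\eps$, uniformly in $\delta$.

Each outbreak lowers $u$ slightly near the origin. To prevent these errors from
accumulating, we sweep them away by a strong drift. Fix a nonnegative
$\psi\in C_c^\infty(\Omega)$ with $\psi(0)=3$ and $\na\psi\neq0$ on $\{1\le\psi\le5\}$.
A radial bump of height six, centered near the origin, has these properties. For small
$\eps$, the open set $Z=\{2<\psi<4\}$ contains $\overline{B_r}$ and all supports
$\supp\phi(\cdot,t)$. Fix also $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and
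$\zeta\not\equiv0$, and define
\begin{gather*}
  \eta=r^{4n+9},\qquad\tau=r^{2n+6},\qquad t_2=t_1+2\tau\le t_*,\\
  b_0=\eta\exp(-r^{-3}\psi),\qquad b_1=\eta\big(r^{2n+1}+\zeta(x/r^2)\big).
\end{gather*}
The function $b$ is continuous and is given as follows:
\begin{itemize}[leftmargin=10mm]
\item On $[0,t_1]$, $b=b_0+\eps\phi$.
\item On $[t_1,t_1+\tau]$, $\ln b$ is affine in time, from $\ln b_0$ to $\ln b_1$.
\item On $[t_1+\tau,t_2]$, $b=b_1$.
\item On $[t_2,T/2]$, $b(t)=P_{d(t-t_2)}b_1$.
\item On $[T/2,T]$, $\ln b$ is affine in time, from $\ln b(T/2)$ to $\ln(\mu b_0)$.
\end{itemize}
Finally, $\chi=1/\tau$ on $[t_1+\tau,t_2]$ and $\chi=0$ otherwise.

\begin{lemma}\label{lem.size}
For small $\eps$, the rates \eqref{4.rates} are bounded by $K:=r^{-8n-17}$, and
\begin{align}
  m^+b&\le r+C\eps4^j\mathbf 1_{\supp\phi_j}&&\mbox{in the $j$th stage},\label{4.m1}\\
  m^+b&\le4r,\quad b\le4\eta&&\mbox{on }[t_1,T].\label{4.m2}
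\end{align}
\end{lemma}

\begin{proof}
In the $j$th stage, $|m|b\le d|\Delta b_0|+\eps|\pa_t\phi_j-d\Delta\phi_j|$ and
$|\Delta b_0|\le Cr^{-6}b_0$. This gives \eqref{4.m1}. The first and second derivatives
of $\Phi$ are bounded by $C\Phi|\ln\Phi|^4$. Distinguishing the cases $\phi_j\ge b_0$
and $\phi_j<b_0$, and using that $s|\ln s|^4$ increases on $(0,e^{-4})$, we find that
$$
  |m|\le Cr^{-6}+C4^j\frac{\eps\phi_j|\ln\phi_j|^4}{b_0+\eps\phi_j}
  \le Cr^{-6}+Cr^{-2}|\ln b_0|^4\le Cr^{-14}.
$$
On $[t_1,t_2]$, we have
\begin{equation}\label{4.drift}
  |\na\ln b|\le Cr^{-2n-3},\qquad|\Delta\ln b|\le Cr^{-4n-6},\qquad
  |\pa_t\ln b|\le Cr^{-2n-9}.
\end{equation}
On $[t_2,T/2]$, the function $m$ vanishes. The first and second derivatives of
$\ln b(T/2)$ are bounded by a constant, because the heat kernel is smooth and positive
at positive times. Hence, $|m|\le Cr^{-6}$ on $[T/2,T]$. Altogether,
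$|m|\le r^{-4n-8}$ on $[t_1,T]$. The bound $b\le4\eta$ is clear from the definition,
and \eqref{4.m2} follows. Finally, $\chi/b\le(\tau\eta r^{2n+1})^{-1}=r^{-8n-16}$.
\end{proof}

By \eqref{4.r}, we have $\ln K\le C/(\eps|\delta|)$, as required in Proposition
\ref{prop.log}.

\subsection{Proof of Proposition \ref{prop.log}}

The solution is continuous, and it is classical between the jumps of the rates.
Equation \eqref{4.u} and the maximum principle give $0<u\le u_0\le1-a$. Let
$t'\in(0,T]$ be maximal with $N\ge a/2$ on $[0,t']$. Until we have shown that $t'=T$,
all estimates refer to $[0,t']$.

{\em Step 1: The outbreaks have amplitude close to $u_0$.} The function $z=u_0-u$
satisfies $0\le z\le1$, $z(0)\le\eps$, and, by \eqref{4.m1},
\begin{equation}\label{4.z}
  \pa_tz-\LL z\le Cr+C_2\eps4^j\mathbf 1_{\supp\phi_j}\quad\mbox{in the $j$th stage}.
\end{equation}
We take $\eps$ so small that $C_2\eps\le1$. Let $g$ be smooth and nondecreasing, with
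$g=0$ on $(-\infty,1]$ and $g=1$ on $[2,\infty)$. If $0\le s(t)\le3$ and
$0\le s'(t)\le3r^{-2}$, then outside $\supp\phi$,
\begin{equation}\label{4.wind}
  (\pa_t-\LL)g(\psi-s)=\big(2dr^{-3}|\na\psi|^2-s'\big)g'(\psi-s)
  -d\Delta\big(g(\psi-s)\big)\ge-C.
\end{equation}
Here, we used that $g'(\psi-s)\neq0$ only if $1<\psi<5$, where $|\na\psi|\ge c$.

We claim that, for a large constant $C_3$,
\begin{equation}\label{4.ind}
  z\le\eps+C_3t+g(\psi-3)
\end{equation}
at the beginning and at the end of each stage. This is true at $t=0$. Assume it at the
beginning of the $j$th stage. On the first part of this stage, we compare $z$ with
$$
  z_1=\eps+C_3t+g(\psi-3)+C_2\eps\big(1+4^j(t-t_*)\big)g(\psi).
$$
In $Z$, we have $g(\psi-3)=0$ and $g(\psi)=1$, so
$(\pa_t-\LL)z_1=C_3+C_2\eps4^j$. Outside $Z$, inequality \eqref{4.wind} with constant $s$
gives $(\pa_t-\LL)z_1\ge C_3-C$. By \eqref{4.z}, we conclude that $z\le z_1$ if $C_3$ is
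large, independently of $j$.

At the end of the first part, it follows that $z\le\eps+C_3t+g(\psi)$. Indeed, where
$\psi\ge2$, this is implied by $z\le1$. Where $\psi<2$, it is implied by $z\le z_1$ and
$g(\psi-3)=0$. The second part of the stage has length $4^{-j-1}\ge r^2$, and $\phi$
vanishes there. Let $s(t)$ increase linearly from $0$ to $3$ on this interval. By
\eqref{4.wind}, the function $\eps+C_3t+g(\psi-s(t))$ is a supersolution of \eqref{4.z}.
This proves \eqref{4.ind} at the end of the stage and hence the claim.

Since $t_1\le\eps$, the bounds $z\le z_1$ and \eqref{4.ind} give
\begin{equation}\label{4.mem}
  |u-u_0|\le C\eps\quad\mbox{on }\supp\phi\ \mbox{ and on }Z\times\{t_1\}.
\end{equation}

{\em Step 2: The total population.} Let $E=I-u_0\eps\phi$. Then $E=b_0u-\eps\phi z$ on
$[0,t_1]$ and $E=bu$ afterwards. By \eqref{4.mem} and Lemma \ref{lem.size},
$$
  |E|\le C\eps^2,\qquad|\pa_tE-d\Delta E|\le CK\le K^2\eps^2.
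$$
Lemma \ref{lem.log}, with $K^2$ in place of $K$, yields
$\|\delta\T_0E\|\le C|\delta|\eps^2\ln K\le C\eps$. Thus, \eqref{2.duh} shows that
$$
  |N-1-u_0G|\le C\eps.
$$
By Lemma \ref{lem.focus}, $N\ge1-u_0-C\eps\ge a-C\eps>a/2$ for small $\eps$. Therefore,
$t'=T$. The same lemma gives
\begin{equation}\label{4.N}
  |N-(1-u_0)|\le C\eps\quad\mbox{in }B_r\times[t_1,t_2].
\end{equation}

{\em Step 3: The pulse.} Let $y'=-\chi y^2/(1-u_0)$ and $y(t_1)=u_0$. Since
$\int\chi\,dt=1$,
$$
  y(t_2)=\Big(\frac1{u_0}+\frac1{1-u_0}\Big)^{-1}=u_0(1-u_0).
$$
The difference $w=u-y$ satisfies $|w|\le1$ and
$$
  \pa_tw-\LL w+\chi\frac{u+y}Nw
  =-m^+b\frac{u^2}N+\chi y^2\Big(\frac1{1-u_0}-\frac1N\Big).
$$
In $B_r\times[t_1,t_2]$, the modulus of the right-hand side is at most $Cr+C\eps\chi$,
by \eqref{4.m2} and \eqref{4.N}. Moreover, $|w(t_1)|\le C\eps$ in $B_r$ by
\eqref{4.mem}, and $\LL(|x|^2/r^2)\le Cr^{-2n-4}$ in $B_r$ by \eqref{4.drift}. The
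maximum principle in this cylinder gives
$$
  |w(x,t)|\le C\eps\Big(1+\int_{t_1}^t\chi\,ds\Big)+\frac{|x|^2}{r^2}
  +Cr^{-2n-4}(t-t_1).
$$
In particular,
\begin{equation}\label{4.pulse}
  |u(t_2)-u_0(1-u_0)|\le C\eps\quad\mbox{in }B_{r^2}.
\end{equation}

{\em Step 4: Spreading of the new value.} The probability measure
$d\omega=b_1dy/\int_\Omega b_1dy$ gives mass at most $Cr$ to
$\Omega\setminus B_{r^2}$. By \eqref{4.pulse},
$$
  u_1:=\int_\Omega u(y,t_2)d\omega(y)=u_0(1-u_0)+O(\eps).
$$
On $[t_2,T/2]$, both rates vanish. With $s=d(T/2-t_2)\in[c,C]$, we therefore have
$$
  u(x,T/2)=\frac{\int_\Omega p_s(x,y)u(y,t_2)d\omega(y)}{\int_\Omega p_s(x,y)d\omega(y)}
  =\frac{p_s(x,0)u_1+O(r)}{p_s(x,0)+O(r)}=u_1+O(r),
$$
since $p_s$ is Lipschitz continuous and bounded below. On $[T/2,T]$, the right-hand
side of \eqref{4.u} is $O(r)$, so the maximum principle gives $u(T)=u_1+O(r)$. As
$b(T)=\mu b_0$, we obtain $I(T)/b_0=\mu u_1+O(r)$. This proves the last two inequalities
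in \eqref{4.out}.

{\em Step 5: Relaxation of the total population.} The function $N(0)-1$ has zero mean
and $p_T$ is bounded below. Hence, $\|P_TN(0)-1\|\le(1-2c)\eps$ for some $c>0$. On
$[0,t_1]$, we have $I\le2\eps$ and $t_1\le\eps$, so this interval contributes at most
$C\eps^2$ to $\T_0I(T)$. By Lemma \ref{lem.log} and \eqref{4.m2}, the interval $[t_1,T]$
contributes at most $C\eta\ln K\le\eps^2$. Formula \eqref{2.duh} now gives the first
inequality in \eqref{4.out} for small $\eps$. \qed

\begin{appendix}
\section{Proof of Lemma \ref{lem.focus}}\label{sec.app}

Let $k_s(y)=(4\pi s)^{-n/2}e^{-|y|^2/(4s)}$ and
$$
  \Psi(y,s)=\int_{-\infty}^s\big(k_{s-\sigma}*\Delta\Phi(\cdot,\sigma)\big)(y)d\sigma.
$$
This function is smooth, vanishes for $s\le-1$, and solves
$\pa_s\Psi-\Delta\Psi=\Delta\Phi$ in $\R^{n+1}$. Since $\Phi$ has compact support, we
have, with $\varrho=|y|+|s|^{1/2}$,
\begin{equation}\label{a.dec}
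  |\Psi|+|\na\Psi|\le C(1+\varrho)^{-2},\qquad|\Psi-\Psi(0,0)|\le C\varrho.
\end{equation}
Moreover, $\Psi(0,0)=\int_0^\infty\int_{\R^n}\Delta k_s(y)\Phi(y,-s)\,dy\,ds$, and
$\Delta k_s(y)$ has the sign of $|y|^2-2ns$. On the support of the integrand,
$\frac58\le s\le\frac78$ and $|y-y_0|\le\frac18$. The choice of $y_0$ thus ensures that
$\delta\Psi(0,0)<0$.

Let $j_0$ be the smallest integer with $4^{-j_0}\le\eps$, and set
$$
  j_1=j_0+J,\qquad J=\Big\lceil\frac1{\eps|\delta\Psi(0,0)|}\Big\rceil.
$$
As $|\delta|\le d_*$, we have $c/\eps\le J\le C/(\eps|\delta|)$ and $j_0\le J$ for small
$\eps$. This proves \eqref{4.r}. Furthermore,
\begin{equation}\label{a.J}
  \eps\delta\Psi(0,0)J=-1+O(\eps).
\end{equation}

The function $W(x,t)=\sum_{j=j_0}^{j_1-1}\Psi(2^jx,4^j(t-t_*))$ solves
$\pa_tW-\Delta W=\Delta\phi$ in the whole space and vanishes at $t=0$. Let $J(x,t)$ be
the number of indices $j_0\le j<j_1$ with $2^j(|x|+|t-t_*|^{1/2})\le1$. We use the second
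bound of \eqref{a.dec} for these indices and the first bound for the others. Summing
two geometric series gives
$$
  W=\Psi(0,0)J(x,t)+O(1).
$$

Fix $\theta\in C_c^\infty(\Omega)$ with $\theta=1$ near the origin. For small $\eps$, we
have $\theta=1$ on $\supp\phi$. By \eqref{a.dec}, both $W$ and $\na W$ are $O(1)$ where
$\theta\neq1$. The function $\T_0\phi-\theta W$ solves the Neumann heat equation with
zero initial datum and source $2\na\theta\cdot\na W+W\Delta\theta=O(1)$. Hence,
$\T_0\phi=W+O(1)$ in $\Omega\times[0,T]$, and by \eqref{a.J},
$$
  G(x,t)=-\frac{J(x,t)}J+O(\eps).
$$
We have $0\le J(x,t)\le J$ everywhere, and $J(x,t)=J$ if $|x|\le r$ and
$|t-t_*|\le r^2$. Both assertions on $G$ follow. \qed
\end{appendix}

\end{document}
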